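\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}
\newtheorem*{factC}{Fact C}
\newtheorem*{factD}{Fact D}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{2^{\N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\Stwo}{\boldsymbol{\Sigma}^1_2}
\newcommand{\Ptwo}{\boldsymbol{\Pi}^1_2}

\begin{document}

\title[$G_\delta$ sets with non-Borel images]{$G_\delta$ sets with non-Borel smooth images and with prescribed projections}
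\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge2$ we construct a $G_\delta$ subset of the open unit cube in $\R^n$,
of Hausdorff dimension zero, which every nonconstant $C^1$ function on the
cube maps onto a complete analytic set. This strengthens Krokhalev's example
of a planar Borel set with no Borel projection. In every dimension, we also
determine which sets of subspaces can be the set of Borel projections of a
Borel set, and which pairs of Hausdorff and packing dimensions are possible
for a Borel set with no Borel projection onto a $k$-plane.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since Suslin that a planar $G_\delta$ set can have a
non-Borel projection. De Pauw asked whether a planar Borel set must have a
Borel projection in some direction. Krokhalev~\cite{Kr} recently constructed
a bounded Borel set that has none; he refers to Tristant for the question and
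for related examples. His set is a Borel injective image of a Borel set, and
no bound on its Borel class is given. We show that a set of the lowest
possible class works for all $C^1$ maps at once, in every dimension.
Throughout, $n\ge2$.

\begin{theorem}\label{thm:main}
There is a $G_\delta$ set $\cB\subset\R^n$ of Hausdorff dimension zero with
the following property. If $\Omega\subset\R^n$ is open and connected, $m<n$,
and $f\colon\Omega\to\R^m$ is a nonconstant $C^1$ map, then
$f(\cB\cap\Omega)$ is complete analytic. In particular, it is not Borel.
\end{theorem}

Thus the bounded $G_\delta$ set $\cB\cap(0,1)^n$ has no Borel projection onto
a nonzero proper subspace, no Borel image under a nonconstant real
polynomial, and no Borel pinned distance set. The theorem is sharp in several
respects. Continuous images of $F_\sigma$ sets are $F_\sigma$. The identity
map shows that $m<n$ is needed. Finally, $C^1$ cannot be weakened to
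``Lipschitz and everywhere differentiable''
(Proposition~\ref{prop:sharp}).

For orthogonal projections we can say much more: up to a set of low Borel
class, all of them can be prescribed simultaneously. Let $G(n,k)$ be the
space of $k$-dimensional linear subspaces of $\R^n$, let $\cG$ be the
disjoint union of $G(n,1),\dots,G(n,n-1)$, and let $p_V$ be the orthogonal
projection onto $V$. Sections of a set $A$ are written
$A_V=\{\xi:(V,\xi)\in A\}$.

\begin{theorem}\label{thm:prescribe}
There are homeomorphic embeddings $h_V\colon\Cs\to V$, $V\in\cG$, with
$(V,\xi)\mapsto h_V(\xi)$ Borel, such that the following holds. For every
analytic $A\subset\cG\times\Cs$ there is a bounded $G_\delta$ set
$B\subset\R^n$ such that, for every $V\in\cG$,
\[
p_V(B)\cap h_V(\Cs)=h_V(A_V)
\quad\text{and}\quad
p_V(B)\setminus h_V(\Cs)\ \text{is }F_{\sigma\delta}.
\]
In particular, $p_V(B)$ is Borel if and only if $A_V$ is.
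\end{theorem}

This is a descriptive counterpart of Falconer's theorem~\cite{Fa}, in which
almost all projections are prescribed up to null sets. It leads to a complete
description of the possible sets of Borel directions. Let $\WO$ be the set of
well-orderings of subsets of $\N$, and let $|w|$ be the order type of
$w\in\WO$.

\begin{theorem}\label{thm:classify}
For $S\subset\cG$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S=\{V:p_V(B)\text{ is Borel}\}$ for a bounded $G_\delta$ set
$B\subset\R^n$.
\item $S=\{V:p_V(B)\text{ is Borel}\}$ for an analytic set $B\subset\R^n$.
\item $S=\bigcup_{\alpha<\omega_1}S_\alpha$, where the set
$\{(V,w):w\in\WO,\ V\in S_{|w|}\}$ is $\Ptwo$.
\end{enumerate}
Every $\Stwo$ set and every $\Ptwo$ set satisfies these conditions.
\end{theorem}

In particular, every Borel, analytic or coanalytic set of directions occurs.
For instance, a $G_\delta$ set in $\R^3$ can have Borel projections onto all
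lines and onto no plane, or the other way round.

Our last theorem finds exactly the dimensions for which De Pauw's question has
a positive answer. We write $\dimH$ and $\dimP$ for Hausdorff and packing
dimension.

\begin{theorem}\label{thm:dim}
Let $0<k<n$ be an integer and let $0\le a\le b\le n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a+b<k$ and $B\subset\R^n$ is Borel with $\dimH B=a$ and
$\dimP B=b$, then $p_V(B)$ is Borel for almost every $V\in G(n,k)$.
\item If $a+b\ge k$, there is a bounded $G_\delta$ set $B\subset\R^n$ with
$\dimH B=a$ and $\dimP B=b$ such that $p_V(B)$ is complete analytic for every
$V\in G(n,k)$.
\end{enumerate}
\end{theorem}

So the least packing dimension of a planar Borel set with no Borel projection
is $1/2$. Part~(i) is the standard argument for injectivity of typical
projections, going back to Ma\~n\'e~\cite{Mn}; the new assertion is~(ii).

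The set in Theorem~\ref{thm:main} is the upper limit of a sequence of finite
unions of rapidly shrinking balls. Given $f$ and a tree, we select a level
set of $f$ which meets these unions in the pattern of the tree. The level set
then meets $\cB$ exactly when the tree has an infinite branch.

For Theorems~\ref{thm:prescribe} and~\ref{thm:dim} we use the encoding
of~\cite{Kr}: each fibre in a chosen family carries a Cantor set of points
lying on no other chosen fibre. These points are dual to Krokhalev's private
slopes. Our families are built differently, and they are compact, which is
what yields $G_\delta$ sets. For Theorem~\ref{thm:prescribe} we use Baire
category, as K\"orner~\cite{Ko} and Chang, Cs\"ornyei, H\'era and
Keleti~\cite{CCHK} do for Besicovitch and Nikodym-type sets. For
Theorem~\ref{thm:dim} we use a version of the lattice construction of
Furstenberg sets in Wolff~\cite{Wo} and Molter--Rela~\cite{MR}, arranged so as
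to control all scales. The use of an independent Cantor set to remove
coincidences follows Mycielski~\cite{My} and Erd\H{o}s--Stone~\cite{ES}.

Section~\ref{sec:facts} collects the classical results that we use.
Sections~\ref{sec:limsup}, \ref{sec:planes} and~\ref{sec:thin} contain the
three constructions, which are independent of one another. The theorems are
proved in Section~\ref{sec:proofs}. A gluing lemma and a covering estimate
are left to the appendices.

\section{Classical facts and a reduction}\label{sec:facts}

\subsection{Analytic sets}
An analytic subset $S$ of a Polish space $X$ is \emph{complete} if every
analytic subset of $\Cs$ is of the form $g^{-1}(S)$ with $g\colon\Cs\to X$
continuous. Such a set is not Borel. An analytic set is complete as soon as
one of its continuous preimages is. The $\Stwo$ sets are the projections of
coanalytic subsets of $X\times\Cs$, and the $\Ptwo$ sets are their
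complements. Trees on $\N$ form a compact subspace of $2^{\N^{<\N}}$. Linear
orderings of subsets of $\N$ form a compact subspace $\LO$ of
$2^{\N\times\N}$.

\begin{factA}[{see \cite[14.3, 27.1]{Ke}}]
Every analytic subset of a Polish space $X$ is the projection of a $G_\delta$
subset of $X\times\Cs$. The set of trees on $\N$ with an infinite branch is
complete analytic.
\end{factA}

\begin{factB}[{Lusin--Suslin; see \cite[15.1]{Ke}}]
A continuous map between Polish spaces which is injective on a Borel set maps
it onto a Borel set.
\end{factB}

\begin{factC}[{see \cite[\S\S\,27, 31, 34]{Ke}}]
The set $\WO$ is coanalytic, and so are the subsets of $\WO\times\WO$ defined
by $|w|<|w'|$ and by $|w|=|w'|$. Each set $\{w\in\WO:|w|=\alpha\}$ is Borel.
On an analytic subset of $\WO$, the order type is bounded below $\omega_1$.
Every coanalytic subset of a Polish space is $\varphi^{-1}(\WO)$ for a Borel
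map $\varphi$ into $\LO$.
\end{factC}

\subsection{Dimension}
Packing dimension is at most upper box dimension. Let $\gamma_{n,k}$ be the
invariant probability measure on $G(n,k)$.

\begin{factD}[{see \cite[8.10, 3.11]{Ma}}]
For Borel subsets $E,E'$ of Euclidean spaces,
\begin{align*}
\dimH(E\times E')&\le\dimH E+\dimP E',\\
\dimP(E\times E')&\le\dimP E+\dimP E'.
\end{align*}
For $x\ne0$ and $\delta>0$ we have
$\gamma_{n,k}\{V:|p_V(x)|\le\delta\}\le c_n(\delta/|x|)^k$.
\end{factD}

\subsection{Gluing finitely many sets}
The next lemma adapts the argument of \cite[Appendix~A]{Kr} to higher
dimensions. It is used only for Theorem~\ref{thm:dim} and is proved in
Appendix~\ref{app:glue}.

\begin{lemma}\label{lem:glue}
Given finitely many bounded $G_\delta$ sets $B_i\subset\R^n$, there is a
finite union $B$ of their translates, in which each $B_i$ occurs, with the
following property. If $V\in\cG$ and some $p_V(B_i)$ is complete analytic,
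then so is $p_V(B)$.
\end{lemma}

\section{The limsup set and its level sets}\label{sec:limsup}

\subsection{The set}
Write $\ball(x,r)$ for an open ball. Call a subset of $\R^n$ \emph{basic} if
it is a nonempty finite union of open balls with rational centres and radii.
Let $U_1,U_2,\dots$ list the basic sets, each of them infinitely often.

Put $r_0=1$. Given $r_{i-1}$, choose a finite set $X_i\subset U_i$ such that
every point of $U_i$ is within $2^{-i}r_{i-1}$ of $X_i$. Then choose $r_i>0$
so small that $E_i=\bigcup_{x\in X_i}\ball(x,r_i)$ is contained in $U_i$ and
\begin{equation}\label{eq:radii}
(\#X_i)\,r_i\le2^{-i}r_{i-1},\qquad (\#X_i)\,r_i^{1/i}\le2^{-i}.
\end{equation}
Define
\begin{equation}\label{eq:B}
\cB=\bigcap_{j\ge1}\bigcup_{i\ge j}E_i.
\end{equation}
This is a $G_\delta$ set. By~\eqref{eq:radii}, the series
$\sum_i(\#X_i)r_i^\varepsilon$ converges for every $\varepsilon>0$, so
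$\dimH\cB=0$.

\subsection{Missing and hitting one generation}\label{sub:step}
Fix $f\colon\Omega\to\R^m$ as in Theorem~\ref{thm:main}. The maximal rank $k$
of $Df$ satisfies $0<k<n$ and is attained on an open set. The rank theorem
gives open balls $Y\subset\R^k$ and $Z\subset\R^{n-k}$, a homeomorphism
$\psi$ of $Y\times Z$ onto an open subset of $\Omega$, and a map
$\gamma\colon Y\to\R^m$ such that
\[
f(\psi(y,z))=\gamma(y).
\]
After shrinking the balls, $\psi$ and $\gamma$ are $L$-bi-Lipschitz for some
$L\ge1$. Put $\kappa=1/(2L)$. An \emph{$i$-ball} is a closed ball of radius
$\kappa r_i$ contained in $Y$.

Let $\Omega_i$ be the set of $x$ such that $\ball(x,2r_i)\subset\Omega$ and
$\|Df\|\le i$ on $\ball(x,2r_i)$. Each point of $\Omega$ lies in $\Omega_i$
for all large $i$.

\begin{lemma}\label{lem:step}
For all sufficiently large $i$ and every $(i-1)$-ball $J$, the following
hold.
\begin{enumerate}[label=\textup{(\alph*)}]
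\item There is an $i$-ball $J'\subset J$ with
$\gamma(J')\cap f(E_i\cap\Omega_i)=\varnothing$.
\item Suppose that $Z'\subset Z$ is an open ball, $z\in Z'$, and
\[
\psi(J\times\{z\})\subset U_i\subset\psi(Y\times Z').
\]
Then there are an $i$-ball $J'\subset J$ and an open ball $Z''\subset Z'$
with $\psi(J'\times Z'')\subset E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ be so large that $(2Li+1)2^{-i}<\kappa/2$, and let $y_0$ be the
centre of $J$. Since $r_i\le r_{i-1}/2$, a closed ball of radius $\kappa r_i$
lies in $J$ whenever its centre is within $\kappa r_{i-1}/2$ of $y_0$.

(a) If one of the balls forming $E_i$ meets $\Omega_i$, then $f$ is
$i$-Lipschitz on it. Hence $\gamma^{-1}(f(E_i\cap\Omega_i))$ is covered by at
most $\#X_i$ sets of diameter at most $2Lir_i$. By~\eqref{eq:radii}, the
diameters of their closed $\kappa r_i$-neighbourhoods add up to at most
\[
(2Li+1)2^{-i}r_{i-1}<\kappa r_{i-1}/2.
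\]
These neighbourhoods cannot cover a segment of length $\kappa r_{i-1}/2$
starting at $y_0$. Take an uncovered point of the segment as the centre of
$J'$.

(b) Some $x\in X_i$ is within $2^{-i}r_{i-1}$ of $\psi(y_0,z)$. Write
$x=\psi(y_1,z_1)$ with $z_1\in Z'$. Then
$|y_1-y_0|\le L2^{-i}r_{i-1}<\kappa r_{i-1}/2$. Let $J'$ be the $i$-ball
centred at $y_1$, and let $Z''\subset Z'$ be a ball centred at $z_1$ of radius
at most $\kappa r_i$. Every point of $\psi(J'\times Z'')$ is within
$\sqrt2L\kappa r_i<r_i$ of $x$.
\end{proof}

\section{A compact family of planes with private points}\label{sec:planes}

\subsection{The space of families}
Fix a continuous surjection $v\colon\Cs\to\cG$ and put $C=\Cs\times\Cs$. For
$c=(\eta,\xi)\in C$ let
\[
W_c=v(\eta)^\perp,\qquad d(c)=\dim W_c\in\{1,\dots,n-1\}.
\]
The function $d$ is locally constant. Let $\cX$ consist of the continuous
maps $\Gamma\colon C\times\Cs\to\R^n$ such that
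$\Gamma(c,\omega)-\Gamma(c,\omega')\in W_c$ for all $c,\omega,\omega'$. It is
a Banach space under the supremum norm. For $\Gamma\in\cX$ put
\[
K_c=\Gamma(\{c\}\times\Cs),\qquad P_c=K_c+W_c.
\]
Thus $P_c$ is an affine plane of dimension $d(c)$ containing $K_c$.

\subsection{A generic family}
The first property below says that the points of $K_c$ are private to $P_c$.
The other three will control the fibres that do not belong to the family.

\begin{lemma}\label{lem:generic}
There is $\Gamma\in\cX$ with the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} $K_c\cap P_{c'}=\varnothing$ whenever $c\ne c'$.
\item\label{G2} Each point of $P_c$ has at most $d(c)$ rational coordinates.
\item\label{G3} If $c_0,\dots,c_n$ are distinct and $x_i\in K_{c_i}$, then
$x_0,\dots,x_n$ are affinely independent.
\item\label{G4} If $\omega_0,\dots,\omega_{d(c)}$ are distinct, then the points
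$\Gamma(c,\omega_i)$ are affinely independent.
\end{enumerate}
In particular, $\Gamma$ is a homeomorphism onto its image.
\end{lemma}

\begin{proof}
It is enough to meet the following countably many requirements.
\begin{enumerate}[label=(R\arabic*)]
\item Given disjoint clopen sets $C_0,C_1\subset C$, property~\ref{G1} holds
for $c\in C_0$ and $c'\in C_1$.
\item Given $d$ and a set $H$ cut out of a cube $[-j,j]^n$, $j\in\N$, by
assigning rational values to $d+1$ coordinates, $P_c\cap H=\varnothing$
whenever $d(c)=d$.
\item Given pairwise disjoint clopen sets $C_0,\dots,C_n\subset C$,
property~\ref{G3} holds for $c_i\in C_i$.
\item Given $d$ and pairwise disjoint clopen sets $O_0,\dots,O_d\subset\Cs$,
property~\ref{G4} holds for $d(c)=d$ and $\omega_i\in O_i$.
\end{enumerate}
By compactness, each requirement defines an open subset of $\cX$. We show
that these sets are dense; Baire's theorem then gives~\ref{G1}--\ref{G4}.

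\emph{1. Move planes off a compact set.}
Let $C'\subset C$ be clopen, and let $H$ be a compact set such that $H+W_c$
has empty interior for all $c\in C'$. For each $c\in C'$ there is an
arbitrarily small vector $u$ with $(P_c+u)\cap H=\varnothing$. As $H$ is
compact, the same $u$ works in a neighbourhood of $c$. A finite clopen
partition of $C'$ therefore gives an arbitrarily small continuous
$g\colon C\to\R^n$, vanishing off $C'$, such that $P_c+g(c)$ misses $H$ for
all $c\in C'$. Note that $\Gamma(c,\omega)+g(c)$ again belongs to $\cX$.

This proves density for (R2), where $H+W_c$ lies in an affine plane of
dimension at most $(n-d-1)+d<n$.

\emph{2. Requirements \textup{(R1)} and \textup{(R3)}.}
Replacing all sufficiently late digits of $\omega$ by zeros changes $\Gamma$
as little as we wish and keeps it in $\cX$. So we may assume that only
finitely many maps $c\mapsto\Gamma(c,\omega)$ occur. Call them the
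\emph{branches}. We now perturb only by adding a common continuous function
$g(c)$ to all branches. Requirement (R1) becomes a finite conjunction of open
conditions on $g$, one for each choice of a branch over $C_0$. The same holds
for (R3), with one branch chosen over each $C_i$. It suffices to show that
each of these conditions is dense.

For (R1), first adjust $g$ slightly so that the chosen branch takes only
finitely many values on $C_0$. Then apply Step~1 with $C'=C_1$ and with $H$
the set of these values. For (R3), adjust $g$ separately on each $C_i$ so that
the branch chosen there becomes locally constant. Then move its finitely many
values slightly, so that any $n+1$ values, one from each $C_i$, are affinely
independent.

\emph{3. Requirement \textup{(R4)}.}
On the clopen set $C'=\{c:d(c)=d\}$ choose linear isometries
$\Phi_c\colon\R^d\to W_c$ depending continuously on $c$. This is possible
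locally, and hence globally by a clopen partition. On $C'\times\Cs$ write
\[
\Gamma(c,\omega)=g(c)+\Phi_c\chi(c,\omega),\qquad g(c)\perp W_c.
\]
The map $\chi$ may be replaced by any continuous map into $\R^d$ without
leaving $\cX$. Approximate it by a locally constant map. Then move the values
slightly, so that any $d+1$ of them, one from each set $C'\times O_i$, are
affinely independent.

Finally, \ref{G1} and~\ref{G4} make $\Gamma$ injective, and its domain is
compact.
\end{proof}

\section{A thin family of lines}\label{sec:thin}

\subsection{Parameters and cells}
Fix $\lambda\in[0,\tfrac12]$. Put $q_0=0$ and $q_1=2$. Given $q_i$ with
$i\ge1$, put $m_i=q_i^2$. For the binary words $e$ of length $i$, one after
another, choose nonempty intervals $I_e=[\ell_e,\rho_e)$ with endpoints in
$q_i\Z$. After that, choose $q_{i+1}$. We require:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\ell_e\ge m_i$, and $\ell_e\ge i\rho_{e'}$ for every word $e'$
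treated earlier;
\item\label{P2} $|\ell_e/\rho_e-2\lambda|\le1/i$;
\item\label{P3} $q_{i+1}$ is a multiple of $q_i$ which exceeds $m_i^2$ and all
the numbers $\rho_e$ chosen so far.
\end{enumerate}
Such choices exist because the ratios of large integers are dense in
$[0,\infty)$.

Divide $[m_i,m_{i+1})$ into intervals $[p,p+q_i)$, the \emph{cells} of
generation $i$. A cell contained in some $I_e$ is a \emph{pencil cell}; the
others are \emph{lattice cells}. Lattice cells keep the covering numbers low
at every scale. Pencil cells make them lower still at the scales
$2^{-\rho_e}$, on one portion of the set at a time.

Define
\[
T=\Bigl\{\sum_{l\ge1}\omega_l2^{-q_l}:\omega\in\Cs\Bigr\}\subset[0,\tfrac12],
\qquad s(t)=\frac1{\sqrt2-t}.
\]
Then $T$ is a Cantor set of upper box dimension zero. Let $t_e\in T$ be the
point whose digits are $e$ followed by zeros.

\subsection{The digit sets}
To a lattice cell $[p,p+q)$ attach the vectors
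\[
2^{-p-q/2}\,(u+\sqrt2\,v,\,-v),\qquad u,v\in\Z,\quad |u|,|v|\le10\cdot2^{q/2}.
\]
To a pencil cell $[p,p+q)\subset I_e$ attach the vectors
\[
2^{-p-q}\,(u,\,-s(t_e)u),\qquad u\in\Z,\quad|u|\le2^q.
\]
Let $\Sigma\subset\R^2$ be the set of all sums containing one vector from each
cell. It is compact and contains $0$. A point $(\theta,\zeta)\in\Sigma$ stands
for the line $z=\zeta+s\theta$ in the $(s,z)$-plane.

\begin{lemma}\label{lem:slopes}
Every $\theta\in[-\frac1{16},\frac1{16}]$ is the first coordinate of a point of
$\Sigma$.
\end{lemma}

\begin{proof}
The first cell starts at $m_1=4$. By successive approximation, it suffices to
show that each $x$ with $|x|\le2^{-p}$ is within $2^{-p-q}$ of the first
coordinate of a vector attached to the cell $[p,p+q)$. This is clear for
pencil cells.

For a lattice cell put $N=2^{q/2}$. We must approximate a given
$z\in[-N,N]$ within $1/N$ by $u+\sqrt2v$ with $|u|,|v|\le10N$. Consecutive
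denominators of the convergents of $\sqrt2$ have ratio at most $3$. So there
is a reduced fraction $j/h$ with $2N\le h\le6N$ and $|\sqrt2-j/h|<h^{-2}$.
For $0\le v<h$, the numbers $vj/h$ run through all multiples of $1/h$ modulo
$1$, and $|\sqrt2v-vj/h|<1/h$. Hence $|z-u-\sqrt2v|\le2/h\le1/N$ for some
such $v$ and some $u\in\Z$. Finally, $|u|\le N+6\sqrt2N+1/N\le10N$.
\end{proof}

For $t\in T$ put
\[
M_t=\{\zeta+s(t)\theta:(\theta,\zeta)\in\Sigma-\Sigma\}.
\]
The following estimate is proved in Appendix~\ref{app:cover}.

\begin{lemma}\label{lem:cover}
As $m\to\infty$, uniformly in $t\in T$, the set $M_t$ is covered by
$2^{(1-\lambda+o(1))m}$ intervals of length $2^{-m}$. As the length of $e$
tends to infinity, $M_{t_e}$ is covered by $2^{(\lambda+o(1))\rho_e}$ intervals
of length $2^{-\rho_e}$.
\end{lemma}

\subsection{Separating the lines}
For $\theta\in\R^k$ define $\pi_\theta\colon\R\times\R^k\to\R^k$ by
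$\pi_\theta(s,z)=z-s\theta$.

\begin{lemma}\label{lem:chart}
There is a bounded $G_\delta$ set $B_0\subset\R\times\R^k$ with
$\dimH B_0\le k\lambda$ and $\dimP B_0\le k(1-\lambda)$ such that
$\pi_\theta(B_0)$ is complete analytic for every $\theta\in[-1,1]^k$.
\end{lemma}

\begin{proof}
By rescaling $z$, it is enough to treat $\theta\in[-\frac1{16},\frac1{16}]^k$.

\emph{1. A small compact set.}
Let $\Lambda=\{(s(t),z):t\in T,\ z\in M_t^k\}$. This set is compact, and $M_t$
is a Lipschitz function of $t$ in the Hausdorff metric. Since $T$ has upper
box dimension zero, Lemma~\ref{lem:cover} gives
$\dimP\Lambda\le k(1-\lambda)$.

Let $e$ have length $i$. By~\ref{P3}, the points $t\in T$ whose digits begin
with $e$ are within $2^{-\rho_e}$ of $t_e$. The corresponding part of
$\Lambda$ is therefore covered by $2^{(k\lambda+o(1))\rho_e}$ sets of diameter
$O(2^{-\rho_e})$. Take these covers for all $2^i$ words. For fixed
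$\varepsilon>0$, the sum of the $(k\lambda+2\varepsilon)$-th powers of the
diameters is $O(2^i2^{-\varepsilon m_i})$, which tends to zero. Thus
$\dimH\Lambda\le k\lambda$.

\emph{2. An independent Cantor set.}
The projection $M=\bigcup_{t\in T}M_t^k$ of $\Lambda$ to $\R^k$ is compact and
symmetric, and contains $0$. It is nowhere dense, since $\dimH M\le k/2$.
Every ball therefore contains two arbitrarily small closed balls whose
difference set misses $M$. Iterate this, using radii at most $2^{-j^2}$ at
step $j$. We obtain a Cantor set $D\subset\R^k$ of upper box dimension zero
such that $x-x'\notin M$ for distinct $x,x'\in D$.

\emph{3. The encoding.}
Regard $\Sigma^k$ as a subset of $\R^k\times\R^k$. Fix a continuous surjection
$\eta\mapsto(\theta_\eta,\zeta_\eta)$ of $\Cs$ onto it, and a homeomorphism
$\iota\colon\Cs\times\Cs\to D$. On $\Cs\times\Cs\times T$ define
\[
\Psi(\eta,\xi,t)=\bigl(s(t),\ \zeta_\eta+s(t)\theta_\eta+\iota(\eta,\xi)\bigr).
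\]
If two triples have the same image, then their last coordinates agree and
their values of $\iota$ differ by an element of $M$. Hence the triples are
equal, and $\Psi$ is a homeomorphism onto a compact set. This set lies in
$\Lambda+(\{0\}\times D)$, so by Fact~D it satisfies both dimension bounds.

By Fact~A, there is a $G_\delta$ set $F\subset\Cs\times T$ whose projection
$A\subset\Cs$ is complete analytic. Put $B_0=\Psi(\Cs\times F)$, a bounded
$G_\delta$ set. Given $\theta$, Lemma~\ref{lem:slopes} provides $\eta$ with
$\theta_\eta=\theta$. Let $g(\xi)=\zeta_\eta+\iota(\eta,\xi)$. The only point
of the line $\pi_\theta^{-1}(g(\xi))$ with first coordinate $s(t)$ is
$\Psi(\eta,\xi,t)$. By injectivity, it lies in $B_0$ exactly when
$(\xi,t)\in F$. Thus $g^{-1}(\pi_\theta(B_0))=A$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Smooth images}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
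Let $\cB$ be the set~\eqref{eq:B}. Fix $f$ and use the notation of
Section~\ref{sub:step}. The set $f(\cB\cap\Omega)$ is analytic. By Fact~A, it
suffices to find a continuous map $\tau\mapsto y(\tau)\in Y$ on the space of
trees such that
\begin{equation}\label{eq:reduction}
\gamma(y(\tau))\in f(\cB\cap\Omega)
\iff\tau\text{ has an infinite branch}.
\end{equation}

Fix $i_0$ so large that there is an $i_0$-ball $J_{i_0}$ and that
Lemma~\ref{lem:step} applies to all $i>i_0$. Enumerate $\N^{<\N}$ as
$s_1,s_2,\dots$, with each sequence coming after its proper initial segments.
Given $\tau$, we construct decreasing $i$-balls $J_i$ for $i\ge i_0$, together
with open balls $Z_s\subset Z$, starting from $Z_\varnothing=Z$. The
construction runs in rounds. Suppose that round $j$ begins with the ball
$J_l$, and put $s=s_j$.

If $s\notin\tau$, obtain $J_{l+1}$ from Lemma~\ref{lem:step}(a) and end the
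round.

If $s\in\tau$, then $Z_s$ has already been defined, either at the start or in
the round of the parent of $s$. Let $z$ be its centre. By compactness, there
is a basic set $U$ with
\[
\psi(J_l\times\{z\})\subset U\subset\psi(Y\times Z_s).
\]
Let $i(s)>l$ be an index with $U_{i(s)}=U$. For $l<i<i(s)$ obtain $J_i$ from
Lemma~\ref{lem:step}(a), and for $i=i(s)$ use Lemma~\ref{lem:step}(b). This
gives $J_{i(s)}$ and an open ball $Z_s''\subset Z_s$ such that
\begin{equation}\label{eq:hit}
\psi(J_{i(s)}\times Z_s'')\subset E_{i(s)}\subset\psi(Y\times Z_s).
\end{equation}
To end the round, choose pairwise disjoint open balls $Z_{s'}$ with closures
in $Z_s''$, one for each immediate extension $s'$ of $s$. This is possible
because $n-k\ge1$.

Let $y(\tau)$ be the common point of the balls $J_i$. We make the choices in
round $j$ depend only on $\tau\cap\{s_1,\dots,s_j\}$. Every round increases
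the index of the current ball, so $y$ is continuous.

Suppose that $\tau$ has an infinite branch. By compactness, some $z$ lies in
$Z_s''$ for all $s$ on this branch. By~\eqref{eq:hit}, the point
$\psi(y(\tau),z)$ lies in infinitely many sets $E_i$. It therefore belongs to
$\cB\cap\Omega$, and its image is $\gamma(y(\tau))$.

Conversely, let $x\in\cB\cap\Omega$ and $f(x)=\gamma(y(\tau))$. Then
$x\in E_i\cap\Omega_i$ for infinitely many $i>i_0$. Part~(a) of the lemma
cannot have been used at any such index, so each of them is $i(s)$ for some
$s\in\tau$. By~\eqref{eq:hit}, $x\in\psi(Y\times Z_s)$ for infinitely many
$s\in\tau$. Incomparable sequences have disjoint balls $Z_s$, so these
sequences form a chain. Hence $\tau$ has an infinite branch, which
proves~\eqref{eq:reduction}.
\end{proof}

The continuity of the derivative cannot be dropped.

\begin{proposition}\label{prop:sharp}
For every analytic $B\subset\R^n$ there is a nonconstant, Lipschitz, everywhere
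differentiable $f\colon\R^n\to\R$ such that $f(B)$ is countable or a compact
interval.
\end{proposition}

\begin{proof}
The projection $S$ of $B$ onto the first axis is measurable. So there is a
compact set $H$ of positive length contained in $S$ or in $\R\setminus S$.
Let $H'\subset H$ be an $F_\sigma$ set of full measure in $H$ consisting of
density points. By Zahorski's lemma (\cite{Za}; see \cite[Ch.~2]{Br}), there
is an approximately continuous function $\R\to[0,1]$ which is positive exactly
on $H'$. Being bounded, it is everywhere the derivative of its indefinite
integral $\varphi$. Thus $\varphi$ is nonconstant, Lipschitz and
differentiable, and it is constant on each component of $\R\setminus H$. Put
$f(x)=\varphi(x_1)$. If $H\cap S=\varnothing$, then $f(B)$ is countable. If
$H\subset S$, then $f(B)=\varphi(H)=\varphi(\R)$ is a compact interval.
\end{proof}

\subsection{Prescribed projections}

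\begin{proof}[Proof of Theorem~\ref{thm:prescribe}]
Take $\Gamma$ from Lemma~\ref{lem:generic}. Let $K$ be its image and let $U$
be an open ball containing $K$. Since $C$ is compact, the set
$\cP=\bigcup_{c\in C}P_c$ is closed. Let $\sigma(V)$ be the lexicographically
least point of $v^{-1}(V)$; this is a Borel function of $V$. Define $h_V$ by
\[
\{h_V(\xi)\}=p_V(P_{(\sigma(V),\xi)}).
\]
The point $h_V(\xi)$ is continuous in $\xi$ and jointly Borel.
By~\ref{G1} the planes $P_c$ are distinct, so $h_V$ is injective.

Given $A$, consider the analytic set
\[
A^*=\{(\eta,\xi)\in C:\eta\ne\sigma(v(\eta))\text{ or }(v(\eta),\xi)\in A\}.
\]
It is the projection of a $G_\delta$ set $F\subset C\times\Cs$. Put
\[
B=\Gamma(F)\cup(U\setminus\cP).
\]
This is a bounded $G_\delta$ set. By~\ref{G1}, it meets $P_c$ if and only if
$c\in A^*$.

Fix $V\in\cG$. Let $D_V$ be the compact set formed by the projections of the
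planes $P_c$ with $W_c=V^\perp$, and let $O_V$ be the open set
$p_V(U\setminus\cP)\subset p_V(B)$. By the definition of $A^*$,
\begin{equation}\label{eq:window}
p_V(B)\cap D_V=h_V(A_V)\cup\bigl(D_V\setminus h_V(\Cs)\bigr).
\end{equation}
This gives the first assertion.

We claim that for $y\in V\setminus(D_V\cup O_V)$ the fibre $Q=y+V^\perp$ meets
$K$ in a finite set. By~\ref{G3}, it meets at most $n$ of the sets $K_c$.
Suppose that $Q\cap K_c$ is infinite. Then $P_c\subset Q$ by~\ref{G4}. As
$y\notin D_V$, it follows that $\dim Q>d(c)$. Fix $x\in K_c$. The union of the
planes $P_{c'}$ with $d(c')>d(c)$ is closed, and by~\ref{G1} it misses $x$.
Some $\dim Q$ of the coordinates parametrize $Q$, so the points with more than
$d(c)$ rational coordinates are dense in $Q$. Choose such a point so close to
$x$ that it lies in $U$ and on no $P_{c'}$ with $d(c')>d(c)$. By~\ref{G2}, it
lies on no $P_{c'}$ with $d(c')\le d(c)$ either. Thus $Q$ meets
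$U\setminus\cP$, contrary to $y\notin O_V$. This proves the claim.

Write $\Gamma(F)=\bigcap_jG_j$, where the sets $G_j$ are decreasing and
relatively open in $K$. A finite set meets $\Gamma(F)$ if and only if it meets
every $G_j$. The claim and~\eqref{eq:window} now give
\[
p_V(B)\setminus h_V(\Cs)=\bigl(D_V\setminus h_V(\Cs)\bigr)\cup O_V
\cup\bigcap_j\bigl(p_V(G_j)\setminus(D_V\cup O_V)\bigr).
\]
Each $p_V(G_j)$ is $\sigma$-compact, so this set is $F_{\sigma\delta}$.
\end{proof}

\subsection{The sets of Borel directions}
With Theorem~\ref{thm:prescribe} available, what remains is an application of
the classical boundedness principle in Fact~C. For $w,w'\in\LO$, write
$w\preceq w'$ if $w$ embeds in $w'$. This relation is analytic. If
$w'\in\WO$, it means that $w\in\WO$ and $|w|\le|w'|$.

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
Clearly (i) implies (ii). Assume (ii). By Fact~C there is a Borel map
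$\varphi\colon\cG\times\R^n\to\LO$ such that $y\notin p_V(B)$ if and only if
$\varphi(V,y)\in\WO$. Again by Fact~C, $p_V(B)$ is Borel if and only if the
ordinals $|\varphi(V,y)|$, $y\notin p_V(B)$, have a countable bound. Let
$S_\alpha$ be the set of $V$ for which all of them are at most $\alpha$. For
$w\in\WO$,
\[
V\in S_{|w|}\iff
\forall y\ \bigl(\varphi(V,y)\notin\WO\ \text{ or }\ \varphi(V,y)\preceq w\bigr).
\]
The condition in parentheses is analytic, so (iii) follows.

Assume (iii). The set $\{(V,w):w\in\WO,\ V\notin S_{|w|}\}$ is $\Stwo$. Hence
there is a Borel map $\varphi\colon\cG\times\LO\times\Cs\to\LO$ such that, for
$w\in\WO$,
\[
V\notin S_{|w|}\iff\exists y\ \ \varphi(V,w,y)\in\WO.
\]
The space $X=\LO\times(\LO\times\Cs)^{\N}$ is compact, metrizable,
zero-dimensional and perfect, so we may identify it with $\Cs$. For $u\in\LO$
and $j$ in the field of $u$, let $u_{<j}$ be the initial segment below $j$.
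Let $N\subset\cG\times X$ consist of the tuples $(V,u,(w_j,y_j)_{j\in\N})$ such
that $u\in\WO$ and, for every $j$ in the field of $u$,
\[
w_j,\ \varphi(V,w_j,y_j)\in\WO,\qquad |w_j|=|u_{<j}|,\qquad
|\varphi(V,w_j,y_j)|<|u|.
\]
By Fact~C, $N$ is coanalytic. We check that $N_V$ is Borel exactly when
$V\in S$.

If $V\in S_\alpha$, then for a point of $N_V$ no segment $u_{<j}$ can have type
$\alpha$. Hence $|u|\le\alpha$. The definition of $N_V$ then involves only
countably many order types, and $N_V$ is Borel.

If $V\notin S$, choose for each $\alpha<\omega_1$ a code $w^\alpha\in\WO$ of
type $\alpha$ and a point $y^\alpha$ with
$\varphi(V,w^\alpha,y^\alpha)\in\WO$. There are arbitrarily large
$\beta<\omega_1$ such that $|\varphi(V,w^\alpha,y^\alpha)|<\beta$ for all
$\alpha<\beta$. Every $u$ of such a type $\beta$ is the first coordinate of a
point of $N_V$. So the first coordinates of the points of $N_V$ form an
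unbounded subset of $\WO$. This set is not analytic, and therefore $N_V$ is
not Borel.

Theorem~\ref{thm:prescribe}, applied to the complement of $N$, now gives (i).

Finally, a $\Ptwo$ set $S$ satisfies (iii) with $S_\alpha=S$. A $\Stwo$ set
has the form $S=\{V:\exists y\ \varphi(V,y)\in\WO\}$ with $\varphi$ Borel. It
satisfies (iii) with $S_{|w|}=\{V:\exists y\ \varphi(V,y)\preceq w\}$, since
the intersection of an analytic and a coanalytic set is $\Ptwo$.
\end{proof}

\subsection{The possible dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
(i) By Fact~D, $\dimH(B-B)\le a+b<k$. Fix $\varepsilon>0$. Cover
$E=\{x\in B-B:|x|\ge\varepsilon\}$ by balls centred in $E$ whose radii
$\delta_j$ have $\sum_j\delta_j^k$ arbitrarily small. By Fact~D, the set of
$V$ for which $V^\perp$ meets one of these balls has measure at most
$c_n\varepsilon^{-k}\sum_j\delta_j^k$. It follows that, for almost every $V$,
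the space $V^\perp$ contains no nonzero point of $B-B$. For such $V$ the map
$p_V$ is injective on $B$, and Fact~B applies.

(ii) Put $\lambda=\min(a/k,1/2)$. Then $k\lambda\le a$ and
\[
k(1-\lambda)=\max(k-a,k/2)\le b.
\]
Take $B_0$ from Lemma~\ref{lem:chart}. For each set $I$ of $k$ coordinates,
fix a further coordinate $j(I)\notin I$. Let $B_I\subset\R^n$ be the copy of
$B_0$ with $s$ in coordinate $j(I)$, with $z$ in the coordinates $I$, and with
zeros elsewhere.

Given $V\in G(n,k)$, choose a $k\times n$ matrix with kernel $V^\perp$, and a
set $I$ of $k$ columns whose determinant has the largest absolute value.
Multiply on the left by the inverse of this submatrix. The resulting matrix
$\Theta$ has the same kernel and is the identity on the columns $I$. By
Cramer's rule, its entries lie in $[-1,1]$. Thus $\Theta(B_I)=\pi_\theta(B_0)$,
where $-\theta\in[-1,1]^k$ is column $j(I)$. Since $\Theta$ and $p_V$ differ
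by a linear isomorphism, $p_V(B_I)$ is complete analytic.

Let $H\subset[0,1]^n$ be compact with $\dimH H=a$ and $\dimP H=b$. A standard
example is obtained by allowing nonzero binary digits only on a set of
positions of lower density $a/n$ and upper density $b/n$;
see~\cite[Chs.~1--2]{BP}. Apply Lemma~\ref{lem:glue} to $H$ and the sets
$B_I$. The resulting bounded $G_\delta$ set has the same dimensions as $H$,
and all its projections onto $k$-planes are complete analytic.
\end{proof}

\appendix
\section{Gluing translates}\label{app:glue}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
List each of the given sets $2n-1$ times, and relabel the list as
$B_1,\dots,B_N$. Choose $R$ so that all of them lie in $\ball(0,R)$.

Consider a forest with $n$ edges on the vertex set $\{1,\dots,N\}$, and points
$x_1,\dots,x_N\in\R^n$. The differences $x_i-x_j$ along its edges can be
prescribed freely, so their determinant is a nonzero polynomial in the points.
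Choose the points so that none of these finitely many polynomials vanishes.
For each such forest, the maximum of $|p_V(x_i-x_j)|$ over its edges is then
a positive continuous function on the compact space $\cG$. After dilating the
points, all these functions exceed $2R$. Put $B=\bigcup_i(B_i+x_i)$.

Fix $V$, and join $i\ne j$ by an edge if $|p_V(x_i-x_j)|\le2R$. A spanning
forest of this graph has at most $n-1$ edges, so at most $2n-2$ vertices are
not isolated. If one of the given sets has a complete analytic projection
onto $V$, then one of its $2n-1$ indices is isolated. Hence
$p_V(B)=S_1\cup S_2$, where $S_1$ is complete analytic and the bounded sets
$S_1,S_2$ have disjoint closures.

Let $A=g^{-1}(S_1)$ with $g\colon\Cs\to V$ continuous. Choose a clopen set
containing $g^{-1}(\overline{S_1})$ and missing $g^{-1}(\overline{S_2})$.
Outside it, replace $g$ by a constant not in $p_V(B)$. The preimage of
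$p_V(B)$ under the new map is $A$. So $p_V(B)$ is complete.
\end{proof}

\section{The covering estimate}\label{app:cover}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Consecutive endpoints of cells have ratio tending to $1$, so we may assume that
$m$ is such an endpoint. Let $m_i<m\le m_{i+1}$, with $i$ large. There are
$o(m)$ cells below $m$. Let $\nu(m)$ be the total length of the pencil cells
among them. All estimates below are uniform in $t$.

We have $-v+s(t)(u+\sqrt2v)=s(t)(u+tv)$. Hence every element of $M_t$ has the
form
\begin{equation}\label{eq:sum}
s(t)\sum_{\text{lattice}}2^{-p-q/2}(u_p+tv_p)
+\sum_{\text{pencil}}2^{-p-q}\bigl(s(t)-s(t_e)\bigr)u_p.
\end{equation}
The sums run over cells $[p,p+q)$, and in the second one $I_e$ is the interval
containing the cell. The coefficients are integers, bounded by
$20\cdot2^{q/2}$ in the first sum and by $2\cdot2^q$ in the second. The cells
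with $p\ge m$ contribute $O(2^{-m})$. Errors of this size affect covering
numbers only by a constant factor.

\emph{1. The lattice sum.}
We show that, up to an error $O(2^{-m})$, the first sum takes at most
\begin{equation}\label{eq:lattice}
2^{(m-\nu(m))/2+o(m)}
\end{equation}
values. The coefficients of generations up to $i-2$ can be chosen in
$2^{O(m_{i-1})}=2^{o(m)}$ ways. It remains to consider the generations
$j\in\{i-1,i\}$.

Write $t=\sum_l\omega_l2^{-q_l}$. The terms with $l\ge i+2$ may be dropped,
because $q_{i+2}>m$. The terms with $l<j$ add up to an element of
$2^{-q_{j-1}}\Z\cap[0,1]$. Each of the remaining two or three terms shifts the
position $p$ by a multiple of $q_j$. Let $\Pi_j$ be the set of left endpoints
of the lattice cells of generation $j$, and put
\[
\Pi_j^*=\Pi_j+\{0,q_j,\dots,q_{i+1}\}\subset q_j\Z.
\]
Up to $O(2^{-m})$, generation $j$ then contributes
\[
\sum_{p\in\Pi_j^*,\ p<m}2^{-p-q_j/2}\,b_p,
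\qquad b_p\in2^{-q_{j-1}}\Z,\quad|b_p|\le100\cdot2^{q_j/2}.
\]
Each $b_p$ has at most $201\cdot2^{q_{j-1}+q_j/2}=2^{(1/2+o(1))q_j}$ possible
values. The lattice cells below $m$ have total length at most $m-\nu(m)$.
Thus~\eqref{eq:lattice} follows once we prove that
\begin{equation}\label{eq:new}
q_j\,\#\bigl((\Pi_j^*\setminus\Pi_j)\cap[0,m)\bigr)=o(m).
\end{equation}
We examine the shifts one at a time, recalling that $m>q_i^2$.
\begin{enumerate}[label=(\roman*)]
\item A shift by $q_j$ leaves $\Pi_j$ only by landing at $m_{j+1}$ or at one of
the $2^j$ points $\ell_e$ of this generation. It contributes at most
$(2^i+1)q_i=o(m)$ to~\eqref{eq:new}.
\item By~\ref{P3}, a shift by $q_{j+1}$ lands beyond all pencil cells of
generation $j$. Its new positions therefore lie in
$[m_{j+1},m_{j+1}+q_{j+1})$. They contribute nothing if $j=i$, and at most
$q_i=o(m)$ if $j=i-1$.
\item A shift by $q_{j+2}$ occurs only for $j=i-1$, and lands in
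$[q_{i+1},q_{i+1}+m_i)$. It contributes nothing unless $m>q_{i+1}>m_i^2$, and
then at most $m_i\le\sqrt m$.
\end{enumerate}
This proves~\eqref{eq:new}.

\emph{2. All scales.}
The coefficients of the pencil cells below $m$ can be chosen in at most
$2^{\nu(m)+o(m)}$ ways. Let $I_e$ be the last of the intervals with
$\ell_e<m$. By~\ref{P1}, the earlier ones have total length $o(m)$. The part
of $I_e$ below $m$ has length at most $(1-\ell_e/\rho_e)m$. So~\ref{P2} gives
$\nu(m)\le(1-2\lambda+o(1))m$. Together with~\eqref{eq:lattice}, this bounds
the number of intervals needed to cover $M_t$ by
\[
2^{(m+\nu(m))/2+o(m)}\le2^{(1-\lambda+o(1))m}.
\]

\emph{3. The scale attached to $e$.}
Let $t=t_e$ and $m=\rho_e$. The cells in $I_e$ now contribute zero
to~\eqref{eq:sum}. The other pencil cells below $m$ have total length $o(m)$,
so their coefficients can be chosen in $2^{o(m)}$ ways. Finally,
$m-\nu(m)\le\ell_e=(2\lambda+o(1))m$. Hence~\eqref{eq:lattice} gives a cover of
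$M_{t_e}$ by $2^{(\lambda+o(1))m}$ intervals of length $2^{-m}$.
\end{proof}

\end{document}
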